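\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Global existence at optimal regularity]{On global existence at optimal regularity for nonlinear wave equations outside of convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine how much regularity small data must have for a null-form Dirichlet-wave system to be globally solvable outside a strictly convex obstacle in $\R^3$. Keel, Smith and Sogge \cite{KSS} proved global existence for weighted $H^2$ data. We show that every Sobolev exponent above the scaling exponent $3/2$ suffices, with an arbitrarily weak weight.

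Let $\K\subset\R^3$ be compact with smooth boundary, and let $\Omega=\R^3\setminus\K$. We call $\K$ strictly convex if it is convex and its principal curvatures are positive. With $\partial_0=\partial_t$, the null forms are
\begin{equation}\label{null}
Q_0(v,w)=\partial_tv\,\partial_tw-\nabla v\cdot\nabla w,\qquad
Q_{jk}(v,w)=\partial_jv\,\partial_kw-\partial_kv\,\partial_jw,
\end{equation}
where $0\le j<k\le3$. We study the system
\begin{equation}\label{eq}
\begin{cases}
\square u=Q(u,u),\quad (t,x)\in\R\times\Omega,\\
u(t,\cdot)|_{\partial\K}=0,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g.
\end{cases}
\end{equation}
Here $u$ is vector valued, and each component of $Q(u,u)$ is a constant-coefficient combination of the forms \eqref{null}, applied to pairs of components of $u$. All data are assumed to satisfy the compatibility condition $f=g=0$ on $\partial\K$.

The hypothesis of \cite{KSS} is that
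$$\sum_{|\beta|\le2}\|\jb x^{1+|\beta|}\nabla^\beta f\|_{L^2}+\sum_{|\beta|\le1}\|\jb x^{2+|\beta|}\nabla^\beta g\|_{L^2}$$
is small. We use instead
$$\|(f,g)\|_{s,\delta}=\|f\|_{H^s(\Omega)}+\|g\|_{H^{s-1}(\Omega)}+\|\jb x^\delta(\nabla f,g)\|_{L^2(\Omega)}.$$
In what follows $\partial u=(\partial_tu,\nabla u)$.

\begin{theorem}\label{main}
Let $\K$ be strictly convex, $3/2<s<2$ and $\delta>0$. If $\|(f,g)\|_{s,\delta}$ is sufficiently small, then the Picard iterates for \eqref{eq} converge to a global solution $u\in C(\R;H^s)\cap C^1(\R;H^{s-1})$, and
\begin{equation}\label{bound}
\sup_t\|\partial u(t)\|_{H^{s-1}(\Omega)}+\|Q(u,u)\|_{L^2(\R\times\Omega)}\le C\|(f,g)\|_{s,\delta}.
\end{equation}
It is the only solution for which $Q(u,u)$ lies in a small ball of the space $\N$ of Section 2. The map $(f,g)\mapsto\partial u\in L^\infty H^{s-1}$ is Lipschitz. Furthermore, there are free waves $u_\pm$ in Minkowski space such that
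\begin{equation}\label{scat}
\|\partial(u-u_\pm)(t)\|_{H^{s-1}(\Omega)}\to0\quad\text{as }t\to\pm\infty.
\end{equation}
\end{theorem}

Such data are not localized enough for the $1/t$ decay of \cite{KSS} to hold, even when $Q=0$. We do not address unconditional uniqueness or the propagation of higher regularity.

Without an obstacle, global existence goes back to Christodoulou \cite{C} and Klainerman \cite{K}. Local well-posedness for $s=2$, and then for $s>3/2$, is due to Klainerman and Machedon \cite{KM1}, \cite{KM2}. Global results with reduced weights, or with angular regularity in their place, include \cite{HY}, \cite{H} and \cite{ZZ}. In exterior domains, the local $H^2$ theory is due to Smith and Sogge \cite{SS2}. The work that followed \cite{KSS}, such as \cite{KSS2}, \cite{MS1}, \cite{MS2}, allows quasilinear equations and more general obstacles, but needs many more derivatives. We know of no published global result for \eqref{eq} with general data below $H^2$.

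In view of those extensions, one might expect Theorem \ref{main} to hold with no weight and for every nontrapping obstacle. Our second result shows that both expectations are false, and that $s=3/2$ cannot be allowed. It involves the triangular system
\begin{equation}\label{tri}
\square u^1=\square u^2=0,\qquad \square u^3=Q_{12}(u^1,u^2),
\end{equation}
which has a unique global finite energy solution for all $H^2\times H^1$ data.

\begin{theorem}\label{sharp}
{\rm(a)} For any $\K$ and $\delta$, there are $C_0^\infty(\Omega)$ data with $\|(f,g)\|_{3/2,\delta}$ arbitrarily small for which the solution of $\square u=Q_0(u,u)$ blows up in finite time.

{\rm(b)} For any $\K$ and $3/2<s<2$, there are $H^2\times H^1$ data with $\|(f,g)\|_{s,0}$ arbitrarily small for which the solution of \eqref{tri} has $\sup_t\|\partial u(t)\|_{H^{s-1}}\ge1$.

{\rm(c)} There is a smooth star-shaped $\K$ with the following property. For any $3/2<s<5/3$ and $\delta\ge0$, there are $H^2\times H^1$ data with $\|(f,g)\|_{s,\delta}$ arbitrarily small for which the solution of \eqref{tri} has $\sup_{0\le t\le1}\|\partial u(t)\|_{H^{s-1}}\ge1$.
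\end{theorem}

Part (a) is Nirenberg's classical example. Parts (b) and (c) disprove the bound \eqref{bound}; they do not assert blowup. Part (c) uses whispering gallery waves, whose effect on linear estimates was studied by Ivanovici \cite{I2}.

Below $H^2$, the $L^2$ null form estimates used in \cite{KSS} no longer close the iteration. In Minkowski space one supplements them by norms of $L^1L^\infty$ type, as in Klainerman and Tataru \cite{KT} and Sterbenz \cite{St2}. Small angles can be summed with the help of angular regularity, as in \cite{St2}, \cite{CH}, \cite{H}. We borrow both ideas.

The new points concern the boundary. First, a Dirichlet wave extended by zero has its Fourier transform concentrated near the light cone, almost to the critical order $1/2$. This rests on trace estimates near glancing, of the kind studied by Tataru \cite{T}. Second, we treat the remaining interaction by reflecting its glancing part across $\partial\K$. The error made in doing so is balanced by the short time that a wave can stay near a strictly convex surface.

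We shall use the following known results. In the first three $\K$ is strictly convex, $A$ is the square root of the Dirichlet Laplacian $-\Delta$, and $H^s_D$ is the domain of $A^s$.

\begin{theorem}[Lax--Morawetz--Phillips \cite{LMP}]\label{LMP}
Let $1\le s\le2$ and $\chi\in C_0^\infty(\R^3)$. If $u$ solves the homogeneous Dirichlet-wave equation with data $(f,g)$ supported in a fixed ball, then
$\|\chi u(t)\|_{H^s}\le Ce^{-c|t|}\|(f,g)\|_{H^s_D\times H^{s-1}_D}$.
\end{theorem}

The classical case is $s=1$. The others follow by differentiation in $t$, elliptic regularity and interpolation.

\begin{theorem}[Smith--Sogge \cite{SS1}, \cite{SS3}]\label{SS}
Let $1/q+1/p=1/2$, $2\le p<\infty$ and $\la\ge1$. If the $A$-spectrum of $f$ lies in $[0,\la]$, then
$\|e^{itA}f\|_{L^q([0,1];L^p)}\le C\la^{2/q}\|f\|_2$.
\end{theorem}

\begin{theorem}[Blair {\cite[Remark 4.1]{B}}; Ivanovici \cite{I1} for the ball]\label{Blair}
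Let $\beta<2/3$. If the $A$-spectrum of $f$ lies in $A\sim\la$ and $\la^{-\beta}\le\rho\le1$, then
$$\|e^{itA^2}f\|_{L^2([0,1]\times\{\operatorname{dist}(x,\K)<\rho\})}\le C\la^{-1/2}\rho^{1/4}\|f\|_2.$$
\end{theorem}

\begin{theorem}[\cite{MNNO}, \cite{St1}]\label{ang}
Let $\Theta=(1-\Delta_{S^2})^{1/2}$ and $5\le p<\infty$. If $f\in L^2(\R^3)$ has frequency $|\xi|\sim\la$, then
$\|e^{it|D|}f\|_{L^2L^p}\le C\la^{1-3/p}\|\Theta^{3/p}f\|_2$.
\end{theorem}

This follows by interpolating two estimates. One is the $L^2L^\infty$ estimate of Machihara, Nakamura, Nakanishi and Ozawa, which costs any positive power of $\Theta$. The other is the $L^2L^{4+}$ estimate of Sterbenz and Rodnianski, which costs $\Theta^{1/2+}$.

Here is the plan. Section 2 introduces the function spaces and states the main estimate. Section 3 contains trilinear estimates in Minkowski space, and Section 4 shows that they apply to Dirichlet waves. We estimate null forms near the obstacle in Section 5, and complete the proof of the main estimate in Section 6. The last two sections prove Theorems \ref{main} and \ref{sharp}.

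\section{Function Spaces and the Main Estimate}

Until Section 8, $\K\subset\{|x|<1\}$ is strictly convex, and $r$ is the signed distance to $\partial\K$, positive in $\Omega$. A bar denotes extension by zero, and $\jb{F,G}=\int FG\,dx\,dt$. Spatial Lebesgue norms are written $\|\cdot\|_p$, while $L^2$ refers to space-time. We may assume $\delta\le1/3$. Set
$$\sigma=s-1,\quad \gamma=\tfrac1{10}\min(\sigma-\tfrac12,1-\sigma),\quad b=\tfrac12+\tfrac\gamma4,\quad b'=\tfrac12+\tfrac\gamma2,\quad \sigma_0=\sigma-\tfrac12+2\gamma.$$
Choose $0<\e\ll\gamma\delta$, and put $p=1/\e$ and $1/q=1/2-\e$. For dyadic $\la>0$, let $P_\la$ be the Littlewood--Paley projection, and let
$$m_\la=\min(\la^\e,\la^{-\sigma}),\qquad a_\la=\min(\la^\e,\la^{-\gamma}),\qquad n_\la=\min(\la^\e,1).$$
Fix an even $\varphi\in C_0^\infty(-2,2)$ that equals $1$ on $[-1,1]$.

A \emph{wave} is a function on $\R^{1+3}$ together with a sign $\pm$. Its operator is $\LL=\partial_t\mp i|D|$. At a point $(\tau,\xi)$ its \emph{frequency} is $|\xi|$, its \emph{direction} is $\pm\xi/|\xi|$ and its \emph{modulation} is $|\tau\mp|\xi||$. We write
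$$U^{<d}=\varphi\bigl(16(D_t\mp|D|)/d\bigr)U,\qquad U^{>d}=U-U^{<d}.$$
The \emph{half-waves} of a function $u$ are $U^\pm=\frac12(\partial_t\pm i|D|)u$. They satisfy $\LL U^\pm=\frac12\square u$ and $\widehat{\partial u}=\sum_\pm(1,\pm\xi/|\xi|)\widehat{U^\pm}$.

For $0<\theta\le1$, let $\{P_\ka\}$ be a smooth partition of directions into caps $\ka$ of radius $\theta$. We split $x=(x_\parallel,x_\perp)$ with respect to the center of $\ka$. If $U$ has frequency $\sim\la$, then $U_\ka$ denotes its image under a multiplier whose symbol is a normalized bump function on the sector with frequency $\sim\la$ and directions in $C\ka$. These multipliers have integrable kernels, are square summable in $L^2$, and obey Bernstein's inequality with volume $\la^3\theta^2$. If $d\gtrsim\la\theta^2$, a bump function adapted to this sector and to modulations $\ls d$ has a kernel with
\begin{equation}\label{ker}
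|k(t,x)|\ls d\la^3\theta^2\bigl(1+d|t|+\la|t+x_\parallel|+\la\theta|x_\perp|\bigr)^{-N}.
\end{equation}

For a wave of frequency $\sim\la$, define
\begin{align*}
\|U\|_Y&=\|U\|_{L^\infty L^2}+\sup_{d>0}d^{1/2}\jb d^{-\e}\|U^{>d}\|_{L^2},\\
S(U)&=\la^{-1/2}\|U\|_{L^2L^p},\qquad S^*(U)=\sup_{0<d\le\infty}S(U^{<d}),\\
\|U\|_{B_\theta}&=\la\theta\,\sup_t\sum_\ka\bigl(\|P_\ka U(t)\|_{p'}+(\la\theta^2)^{-1}\|P_\ka\LL U(t)\|_{p'}\bigr).
\end{align*}
A \emph{test wave} is a frequency localized wave that belongs to $L^2$.

We also use the atomic and variation spaces $\mathbf U^2\subset\mathbf V^2\subset\mathbf U^3$ adapted to $\LL$, with free waves included. The facts we need can be found in \cite{HHK}. The modulation cutoffs are bounded on these spaces, $\mathbf V^2\subset Y$, and each element of $\mathbf V^2$ approaches free waves as $t\to\pm\infty$. If $\|F\|_D$ is the supremum of $|\jb{F,W}|$ over $W\in L^2$ in the unit ball of $\mathbf V^2$, with either sign, then
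\begin{equation}\label{duh}
\|U\|_{\mathbf U^2}\ls\|U(0)\|_2+\|\LL U\|_D.
\end{equation}

Let $X^{s,b}$ have norm $\|\jb{|\tau|+|\xi|}^s\jb{|\tau|-|\xi|}^b\hat u\|_{L^2}$. Define $X_D^{s,b}$ on $\R\times\Omega$ in the same way, with $A$ in place of $|\xi|$. Let $\|F\|_Z$ be the least constant such that
$$|\jb{F,W}|\le\|F\|_Z\,a_\la\theta^{-\e}\|W\|_{B_\theta}$$
for all $\la$ and $\theta$ and all test waves of frequency $\sim\la$. Writing $F_R=F\circ R$ for $R\in SO(3)$, we set
\begin{multline*}
\|F\|_\N=\|F\|_{X^{\sigma,b'-1}}+\|F\|_Z+\Bigl(\sum_\la m_\la^{-2}\|P_\la F\|_D^2\Bigr)^{1/2}\\
+\sup_{\la,R}\,n_\la^{-1}|R-I|^{-\delta/2}\|P_\la(F_R-F)\|_D .
\end{multline*}
This defines a Banach space contained in $L^2$. We call the last term the angular norm.

\begin{theorem}\label{est}
Let $u$ solve the Dirichlet-wave equation $\square u=F$ with data $(f,g)$, where $\|(f,g)\|_{s,\delta}+\|\bar F\|_\N\le1$. Let $v$ be another such solution. Then, for each form in \eqref{null},
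\begin{equation}\label{mainest}
\|\overline{Q(u,v)}\|_\N\le C.
\end{equation}
Moreover, $u\in C(\R;H^s)\cap C^1(\R;H^\sigma)$, $\sup_t\|\partial u(t)\|_{H^\sigma}\le C$, and $u$ satisfies \eqref{scat}.
\end{theorem}

It is convenient to let $\N_0$ denote the seminorm obtained from $\N$ by dropping the angular norm and restricting the $X^{\sigma,b'-1}$ norm to $|\xi|\ge\max(1,|\tau|/4)$. The omitted part of the $X^{\sigma,b'-1}$ norm is dominated by $\|\jb{D_t}^{\sigma_0}F\|_{L^2}$.

\section{Trilinear Estimates in Minkowski Space}

In terms of half-waves, a null form is a sum of bilinear multipliers $\mathcal Q(V,U)$. Their symbol is a polynomial in the directions $\omega_1,\omega_2$ that vanishes when $\omega_1=\omega_2$. Let $V,U,W$ be waves with frequencies $\sim\la_1,\la_2,\la_3$, where $W$ is a test wave. Put
$$\Lambda(V,U,W)=\jb{\mathcal Q(V,U),W},\qquad \nu=\min_j\la_j.$$
Write $\xi_j=\ell_j\omega_j$ with $\ell_j=\pm|\xi_j|$, and let $\Phi=\ell_1+\ell_2+\ell_3$. For dyadic $d$, let $\Lambda_{\le d}$ be obtained by inserting $\varphi(\Phi/d)$ in the symbol, and let $\Lambda_d=\Lambda_{\le d}-\Lambda_{\le d/2}$. Since the time frequencies add up to zero,
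\begin{equation}\label{van}
\Lambda_d(V^{<d},U^{<d},W^{<d})=0.
\end{equation}

\begin{lemma}\label{mult}
The form $\Lambda_d$ vanishes unless $d\ls\nu$ or $d\sim\max\la_j$. Set
$$\alpha=\min\bigl(1,(d/\nu)^{1/2}\bigr),\qquad c_d=\min\Bigl(1,\Bigl(\frac{d(d+\la_3)}{\la_1\la_2}\Bigr)^{1/2}\Bigr).$$
Then $\Lambda_d$ and $\Lambda_{\le d}$ are rapidly convergent sums of forms $c_d\sum_\ka\int V_\ka U_\ka W_\ka\,dx\,dt$, where the caps have radius $\alpha$.
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$ with $\la_i=\nu$, so that $\la_j\sim\la_k\sim\la$. From $\sum\xi_j=0$ we get the following identity, as well as its permutations:
\begin{equation}\label{res}
\Phi(\Phi-2\ell_k)=\ell_i\ell_j|\omega_i-\omega_j|^2 .
\end{equation}
If $\ell_j\ell_k<0$, then $|\Phi|\ls\nu$. If $\ell_j\ell_k>0$ and $\nu\ll\la$, then $|\Phi|\sim\la$. This proves the first claim.

By \eqref{res}, the three directions are within $O(\alpha)$ of each other. Localize $\omega_i$ to a cap and write $\xi_i=\nu(\eta_\parallel,\alpha\eta_\perp)$ and $\xi_j=\la(\zeta_\parallel,\alpha\zeta_\perp)$. In the scaling of $\xi_j$, the point $-\xi_k$ has coordinates $\zeta+(\nu/\la)\eta$. Thus each difference of directions is $\alpha$ times a function of $(\eta,\zeta)$ with bounded derivatives. When $\ell_j\ell_k<0$, the difference $\omega_j-\omega_k$ has an extra factor $\nu/\la$. Hence $c_d^{-1}(\omega_1-\omega_2)$ has bounded derivatives. So does $\Phi/d$: this follows from \eqref{res} if $d\ll\la$, and is clear otherwise. Expanding the symbol in a Fourier series in $(\eta,\zeta)$ separates the variables.
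\end{proof}

Assume for now that $\la_1\ls\la_2$, so that $V$ or $W$ has frequency $\sim\nu$. With caps of radius $\alpha$, put
$$[W]_d=\min_{q_0\in\{2,q\}}(\nu^3\alpha^2)^{1/q_0-1/q}\sup_t\Bigl(\sum_\ka\|P_\ka W^{<d}(t)\|_{q_0}^2\Bigr)^{1/2}.$$
H\"older's inequality, with Bernstein's inequality for the lowest frequency factor, gives
\begin{equation}\label{hold}
|\Lambda_d(V,U,W^{<d})|\ls c_d\|V\|_{L^2L^p}\|U\|_{L^2}[W]_d .
\end{equation}
We also have
\begin{equation}\label{cd}
c_d\,d^{-1/2}\jb d^\e\ls\la_1^{-1/2}\jb{\la_1}^\e .
\end{equation}

\begin{proposition}\label{tril}
Let $\la_1\ls\la_2$, and suppose that for all $d$ and $W$,
\begin{equation}\label{hyp}
|\Lambda_d(V,U^{<d},W^{<d})|\le H\alpha^{-\e}[W]_d .
\end{equation}
Put $H'=H+\jb{\la_1}^\e S(V)\|U\|_Y$. Then
\begin{align}
|\Lambda(V,U,W)|&\ls\nu^{3\e}H'\|W\|_Y,\label{tY}\\
|\Lambda(V,U,W)|&\ls\theta^{-\e}\bigl(\la_3^{1/2}H'+\la_3^{3\e}S(V)S(U)\bigr)\|W\|_{B_\theta}.\label{tB}
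\end{align}
If $\la_1\sim\la_2$, then \eqref{hyp} holds with $H\ls\jb{\la_1}^\e S^*(U)\|V\|_Y$.
\end{proposition}

\begin{proof}
Write
$$\Lambda_d(V,U,W)=\Lambda_d(V,U,W^{>d})+\Lambda_d(V,U^{>d},W^{<d})+\Lambda_d(V,U^{<d},W^{<d}).$$
By \eqref{hold}--\eqref{hyp}, the last two terms are $O(H'\alpha^{-\e}[W]_d)$.

Let $\|W\|_Y=1$. Then $[W]_d\ls(\nu^3\alpha^2)^\e$. The first term is dominated by
$$c_d(\nu^3\alpha^2)^\e\|V\|_{L^2L^p}\|U\|_{L^\infty L^2}\|W^{>d}\|_{L^2}\ls(\nu^3\alpha^2)^\e H'.$$
The same use of H\"older's inequality shows that $\Lambda_{\le d}\to0$ as $d\to0$. Since $\sum_d\alpha^\e\ls1$, we obtain \eqref{tY}.

Now let $\|W\|_{B_\theta}=1$, and take a dyadic $d_0\sim\la_3\theta^2$. For $d\gtrsim d_0$, we deduce from \eqref{ker} and Bernstein's inequality that
\begin{equation}\label{bump}
\sum_\ka\|P_\ka W^{<d}(t)\|_q\ls\la_3^{1/2},\qquad
\sum_\ka\|P_\ka W^{>d}(t)\|_{(p/2)'}\ls\la_3^{3\e-1/2}\,\frac{d_0^{1/2}}d .
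\end{equation}
These hold for caps of radius $\theta$, and hence for caps of radius $\alpha\gtrsim\theta$. Thus $[W]_d\ls\la_3^{1/2}$, and the first term is dominated by
$$\la_3^{3\e}\Bigl(\frac{d_0(d+\la_3)}{d\la_3}\Bigr)^{1/2}S(V)S(U)\ls\la_3^{3\e}S(V)S(U).$$
When $d=d_0$, the bounds \eqref{bump} hold for $W$ itself, so $\Lambda_{\le d_0}(V,U,W)$ obeys this last estimate too. Since $\sum_{d\ge d_0}\alpha^{-\e}\ls\theta^{-\e}$, we obtain \eqref{tB}.

For the final assertion, replace $V$ by $V^{>d}$ using \eqref{van}. Then apply \eqref{hold} with $U$ and $V$ interchanged.
\end{proof}

Let us carry out the frequency summation once and for all. We shall meet families of waves with
\begin{equation}\label{fam}
\|U_\la\|_Y\ls m_\la e_\la,\qquad \sum e_\la^2\ls1,\qquad S^*(U_\la)\ls\min(\la^\e,\la^{-8\gamma}).
\end{equation}
Call a function $F_\la$ \emph{acceptable} if, for test waves with $\la_3\ls\la$,
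\begin{equation}\label{acc}
|\jb{F_\la,W}|\ls\la_3^{3\e}\jb\la^{-\gamma}\min\bigl(m_\la\|W\|_Y,\ a_\la\theta^{-\e}\|W\|_{B_\theta}\bigr).
\end{equation}
For $\la\ge1$, it is enough that $\|F_\la\|_{L^1L^{q'}}\ls\la^{-\sigma-2\gamma}$, by Bernstein's inequality and \eqref{bump}.

\begin{corollary}\label{sum}
{\rm(i)} Acceptable terms, tested at frequencies $\la_3\ls\la$, make a bounded total contribution to the $\N_0$ seminorm. If $V_\mu$ and $U_\la$ satisfy \eqref{fam} and $\mu\sim\la$, then $\mathcal Q(V_\mu,U_\la)$ is acceptable.

{\rm(ii)} Suppose that $U_\la$ satisfies \eqref{fam}, that $S(V_\mu)\ls a_\mu$, and that \eqref{hyp} holds with $H\ls\jb\mu^{C\e}a_\mu m_\la e_\la$. Then the terms $\mathcal Q(V_\mu,U_\la)$ with $\mu\ls\la\sim\la_3$ make a bounded total contribution to the $\N_0$ seminorm.
\end{corollary}

\begin{proof}
For the $D$ and $Z$ norms, both claims follow from Proposition \ref{tril} by summing geometric series. For the $X$ norm, note that a test wave of modulation $\ls d$ has $\|W\|_Y\ls d^{1/2}\|W\|_{L^2}$. In (i), the resulting loss $d^{b'-1/2}\ls\la_3^{\gamma/2}$ is absorbed by \eqref{acc}. In (ii) we also have $\|\mathcal Q(V_\mu,U_\la)\|_{L^2}\ls\mu^{1/2+3\e}H'$. The part at distance $\sim d\ge1$ from the cone therefore has norm $\ls\min(d,\mu)^{1/2}\mu^{3\e}H'$. So the loss is only $\jb\mu^{\gamma/2}$, which $a_\mu$ absorbs.
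\end{proof}

To verify \eqref{hyp} we shall use the equation satisfied by the low frequency factor.

\begin{lemma}\label{nf}
Let $V$ be a half-wave of $P_\mu v$, where $\mu\ls\la_2\sim\la_3$. Then $\Lambda_d(V,U^{<d},W^{<d})$ is a rapidly convergent sum of terms $\jb{\square v,G}$, with
$$G=\sum_\ka G_\ka,\qquad G_\ka=(\mu\alpha)^{-1}k_\ka*(U_\ka^{<d}W_\ka^{<d}).$$
Here $k_\ka$ and $(\mu\alpha^2)^{-1}\LL k_\ka$ are kernels as in \eqref{ker}, with parameters $\mu,\alpha,d$. In particular,
\begin{equation}\label{GB}
\|G\|_{B_\alpha}+\mu\alpha\sup_t\sum_\ka\|G_\ka(t)\|_{p'}\ls\|U\|_Y[W]_d .
\end{equation}
\end{lemma}

\begin{proof}
Only the part of $V$ with modulation $\sim d$ contributes. We write this part as $\frac12\LL^{-1}$ applied to the corresponding part of $P_\mu\square v$. We then use Lemma \ref{mult} and transpose, noting that $c_d\ls\alpha$ and $d\gtrsim\mu\alpha^2$. The inequalities of Young, H\"older and Schwarz give \eqref{GB}.
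\end{proof}

One more estimate is needed for the angular norm. Its proof follows \cite{CH}.

\begin{lemma}\label{L4}
If $\la_2\ls\la_1$, then
$$|\Lambda(V,U,W)|\ls(\la_1\nu/\la_2)^{1/2}\|\Theta^{3\e}V\|_{\mathbf V^2}\|U\|_{\mathbf V^2}\|W\|_{\mathbf V^2}.$$
\end{lemma}

\begin{proof}
By \eqref{van}, $\Lambda_d$ is a sum of three terms, each containing a factor of modulation $\gtrsim d$. We put that factor in $L^2$, which yields $c_dd^{-1/2}\ls\la_2^{-1/2}$. We put the other two in $L^4$.

If one of these two has frequency $\sim\nu$, Strichartz's estimate gives the constant $(\la_1\nu)^{1/2}$. Otherwise we decompose both into frequency cubes $c$ of side $\nu$, which pair off. We then get the same constant from the estimate $\|e^{it|D|}P_cf\|_{L^4_t\ell^2_cL^4_x}\ls(\la_1\nu)^{1/4}\|f\|_2$ of \cite{KT}.

We sum over $\ka$ by H\"older's inequality, with each factor in $\ell^3$. The $\ell^3_\ka L^4_t$ bounds pass from free waves to $\mathbf U^3$ atoms, and hence to $\mathbf V^2$. Sobolev's inequality on $S^2$ gives $\|P_\ka f\|_2\ls\alpha^{3\e}\|\Theta^{3\e}f\|_2$, so that $\|P_\ka f\|_{\ell^3L^2}\ls\alpha^\e\|\Theta^{3\e}f\|_2$. Thus the factor $V$ gains $\alpha^\e$, and we can sum over $d$.
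\end{proof}

\section{Extension of Dirichlet Waves by Zero}

For $u\in X^{s,b}_D$ and dyadic $\la\ge1$, put
$$u_{\le\la}=\varphi(D_t/\la)\varphi(A/4\la)u,\qquad u_\la=u_{\le\la}-u_{\le\la/2},\qquad u_1=u_{\le1}.$$
We normalize $\|u\|_{X_D^{s,b}}\le1$ and set $e_\la=\|u_\la\|_{X_D^{s,b}}$. Since $b>1/2$, Theorem \ref{SS} transfers to $X_D^{0,b}$ on unit time intervals, and we may square sum over these intervals. With elliptic regularity this gives
\begin{equation}\label{str}
\|w\|_{L^2L^p}+\la^{-1}\|\nabla w\|_{L^2L^p}+\la^{-1-3\e}\|\nabla w\|_{L^2L^\infty}\ls\la\|w\|_{X_D^{0,b}}
\end{equation}
whenever $w$ has $A$-spectrum in $[0,C\la]$.

Let $u_\la^\circ$ be obtained from $\bar u_\la$ by a smooth Fourier cutoff to $|\tau|\sim|\xi|\sim\la$ that equals $1$ when both lie in $[\la/8,16\la]$.

\begin{proposition}\label{ext}
{\rm(i)} Restriction to $\R\times\Omega$ maps $X^{\sigma,b'-1}$ into $X_D^{\sigma,b-1}$.

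{\rm(ii)} For large $\la$, the half-waves $U_\la$ of $u_\la^\circ$ satisfy \eqref{fam}, and
\begin{gather}
\|U_\la\|_{L^2}\ls m_\la e_\la,\quad\|U_\la\|_{L^2L^p}\ls\la^{1-\sigma},\quad\|\partial(\bar u_\la-u_\la^\circ)\|_{L^2}\ls\la^{-\sigma-1/2+\e},\label{tail}\\
\|\partial u_\la\|_{L^2(r<\rho)}\ls\rho^{1/4-\e}m_\la e_\la\quad\text{for }\rho\gtrsim\la^{-2/3}.\label{layer}
\end{gather}
\end{proposition}

We call $f$ a \emph{cluster at $k$} if its $A$-spectrum lies in $[k-1,k+1]$. The proposition rests on the following lemma. It is essential that the constants do not grow with $k$.

\begin{lemma}\label{clus}
Let $f$ be a cluster at $k\ge2$ with $\|f\|_2=1$. Then for every $\eta>0$,
\begin{align}
\sum_{j\le2}k^{-j}\|\nabla^jf\|_{L^2(r<\rho)}&\ls\rho^{1/4-\eta},&&\rho\gtrsim k^{-2/3},\label{c1}\\
\|\jb{\xi/k}\widehat{\bar f}\,\|_{L^2(||\xi|-k|\ge d)}&\ls d^{-1/2+\e},&&d\ge1.\label{c2}
\end{align}
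\end{lemma}

We first deduce the proposition from it.

\begin{proof}[Proof of Proposition \ref{ext}]
(i) Where $|\tau|\ls1$ or $|A-|\tau||\ge|\tau|/4$, the Dirichlet weight is comparable to $\jb{|\tau|+A}^{\sigma+b-1}$. This exponent lies in $(0,1/2)$, so no boundary condition is involved. This part is therefore controlled by the $H^{\sigma+b-1}(\R^{1+3})$ norm, and hence by the $X^{\sigma,b'-1}$ norm.

For the rest, fix $|\tau|=k$ and argue by duality. Let $w$ have spectrum in $|A-k|\le d_1\le k/4$, where $d_1\ge1$. Summing \eqref{c2} over clusters gives
$$\|\widehat{\bar w}\|_{L^2(||\xi|-k|\ge d)}\ls\min(1,d_1^{1/2}d^{-1/2+\e})\|w\|_2 .$$
Hence $\|\jb{|\xi|-k}^{1-b'}\widehat{\bar w}\|_2\ls d_1^{(1-b')/(1-2\e)}\|w\|_2$. The exponent is less than $1-b$, so we can sum over dyadic $d_1$.

(ii) The part of $u_\la$ with $|A-|\tau||\gtrsim d$ has gradient $O(d^{-1/2}m_\la e_\la)$ in $L^2$. If $d\le c\la$, the remaining part has $|\tau|\in[\la/2,2\la]$. For each $\tau$ it is a sum of clusters, and their norms are summable because $b>1/2$. So \eqref{c1} gives \eqref{layer}, and \eqref{c2} gives
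$$\|\widehat{\partial\bar u_\la}\|_{L^2(||\tau|-|\xi||\ge d)}\ls d^{-1/2+\e}m_\la e_\la,\qquad 1\le d\ls\la .$$
The same argument with $d=c\la$ gives the last bound in \eqref{tail}.

The symbol of a half-wave vanishes on the opposite cone. The last display therefore gives $\|U_\la^{>d}\|_{L^2}\ls\jb d^{-1/2+\e}m_\la e_\la$. The $L^2$ and $L^\infty L^2$ bounds are immediate. Finally, $\jb{\LL}^{1/2+\e}U_\la$ is $O(\la^{2\e-\sigma})$ in $L^2$. Transferring the Minkowski $L^qL^p$ Strichartz estimate, we get $S^*(U_\la)\ls\la^{1/2-\sigma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{clus}]
Split $f$ into $O(k)$ pieces $f_n$ with $A^2$-spectrum in $[n,n+1)$. Apply Theorem \ref{Blair}, and Sobolev's inequality in $t$, to $e^{it(A^2-n)}f_n$. This gives $\|f_n\|_{L^2(r<\rho)}\ls k^{-1/2}\rho^{1/4-\eta}\|f_n\|_2$. The Schwarz inequality yields the case $j=0$ of \eqref{c1}. The other cases follow by local elliptic regularity, since $\Delta f$ is also a cluster.

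We turn to \eqref{c2}, where we may take $d$ large. With $\phi=\partial_rf|_{\partial\K}$,
$$(\Delta+k^2)\bar f=\overline{(\Delta+k^2)f}+\phi\,dS,$$
and the first term on the right is $O(k)$ in $L^2$. So it suffices to prove
\begin{equation}\label{dual}
\Bigl|\int_{\partial\K}\phi z\,dS\Bigr|\ls kd^{1/2+\e}
\end{equation}
when $\|z\|_2=1$ and $\hat z$ is supported in $||\xi|-k|\sim d$.

Use normal coordinates, and multiply functions by the square root of the Jacobian. Modulo bounded terms, $\Delta$ becomes $\partial_r^2-L(r)$. Here $L(r)$ is a smooth family of self-adjoint second order operators on $L^2(\partial\K)$, with $L(0)=P^2$ and $P=(1-\Delta_{\partial\K})^{1/2}$. Let $\psi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For dyadic $\beta\le1$, set
$$\Pi_{\le\beta}=\psi\bigl((k-P)/k\beta^2\bigr),\qquad\Pi_\beta=\Pi_{\le\beta}-\Pi_{\le\beta/2}.$$
Then $\Pi_{\le1}=I$. We have $k^2-P^2\ls k^2\beta^2$ on the range of $\Pi_{\le\beta}$, and $k^2-P^2\sim k^2\beta^2$ on the range of $\Pi_\beta$. Let $\Pi$ be either operator. Since $\|[e^{itP},L(r)]\|_{H^2\to L^2}\ls|tr|$, Fourier inversion gives
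\begin{equation}\label{comm}
\|[\Pi,L(r)]\|_{H^2\to L^2}\ls|r|/(k\beta^2).
\end{equation}

\emph{A Rellich estimate.} Let $(k\beta)^{-1}\ls\rho\ls\beta^2$. Let $y(r)$ be defined either on $[-2\rho,2\rho]$, or on $[0,2\rho]$ with $y(0)=0$. Suppose that, in $L^2$ of this interval times $\partial\K$,
$$\|y\|+k^{-2}\|P^2y\|\le N,\qquad\|y''+(k^2-L)y\|\ls k\beta N/\rho .$$
We claim that $y_1=\Pi y$ satisfies
\begin{equation}\label{rel}
\|y_1'\|_{L^2(0<r<\rho)}\ls k\beta N,\qquad\mathcal E(0)\ls(k\beta N)^2/\rho,
\end{equation}
where $\mathcal E(r)=\|y_1'(r)\|^2+((k^2-L(r))y_1(r),y_1(r))$.

By \eqref{comm}, $g_1=y_1''+(k^2-L)y_1$ is again $O(k\beta N/\rho)$. Pair this equation with $\varphi(r/\rho)^2y_1$ and integrate by parts. Since $L(r)-P^2=O(\rho)$ as a form on $H^1$, we obtain the first bound in \eqref{rel}, and also $\int_0^\rho\mathcal E\,dr\ls(k\beta N)^2$. Next, $\mathcal E'=2\operatorname{Re}(g_1,y_1')-(L'y_1,y_1)$. Hence $\int_0^\rho|\mathcal E'|\,dr\ls(k\beta N)^2/\rho+k^2N^2$, and the second bound follows.

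Apply \eqref{rel} to $f$ with $\rho=\beta^2$, using \eqref{c1}. This gives
\begin{equation}\label{neu}
\|\Pi_{\le\beta}\phi\|\ls k\beta^{1/2-2\eta},\qquad k^{-1/3}\ls\beta\le1 .
\end{equation}
If $d\gtrsim k$, then \eqref{dual} follows from the case $\beta=1$ and the trace bound $\|z\|_{L^2(\partial\K)}\ls d^{1/2}$.

Otherwise, let $\beta_0\sim\max(d^{-1},(d/k)^{1/2})$, so that $\beta_0\gtrsim k^{-1/3}$. For $\beta\ge\beta_0$ we can apply \eqref{rel} to $z$, with $\rho=\beta/d$ and $N\sim1$. We get $\|\Pi_\beta z(0)\|^2\ls d/\beta$. By \eqref{neu}, the $O(\log d)$ terms with $\beta>\beta_0$ contribute $O(kd^{1/2+2\eta}\log d)$ to \eqref{dual}.

It remains to consider $z_1=\Pi_{\le\beta_0}z$, with $\rho=\beta_0/d$. If $d\ge k^{1/3}$, then $\rho\sim(k\beta_0)^{-1}$. The first bound in \eqref{rel} and Sobolev's inequality in $r$ give $\|z_1(0)\|^2\ls d/\beta_0$, and we conclude as before.

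If $d<k^{1/3}$, then $\rho\sim d^{-2}$, and we apply Green's formula to $f$ and $\varphi(r/\rho)z_1$. By \eqref{rel}, the operator $\partial_r^2+k^2-L$ maps the latter function to one of norm $O(kd)$, supported in $r\le2\rho$. So this contribution is dominated by
$$k+kd\|f\|_{L^2(r<2\rho)}\ls kd^{1/2+2\eta}.$$
Taking $\eta<\e/2$ proves \eqref{dual}.
\end{proof}

\section{Null Forms in a Bounded Neighborhood of the Obstacle}

For $j=1,2,3$, let $\chi_j\in C_0^\infty(\{|x|<2j+1\})$ equal $1$ for $|x|\le2j$. In this section we also allow $\K=\emptyset$. In that case Proposition \ref{ext} is elementary, and the boundary terms below are absent.

\begin{proposition}\label{near}
Let $v$ be supported in $|x|\le7$. Suppose that $\overline{\square v}=\chi_3F+F'$, where $F$ and $F'$ vanish on $\R\times\K$, and that
$$\|v\|_{X_D^{s,b}}+\|F\|_Z+\|F\|_{L^2}+\|F'\|_{L^2H^\sigma}\le1.$$
Let $u$ satisfy the same hypotheses. Then $\|\overline{Q(v,u)}\|_\N\ls1$.
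\end{proposition}

Let $\iota$ be the reflection $r\mapsto-r$ near $\partial\K$, and let $J$ be its Jacobian. Let $Ev=\bar v-\chi_0\cdot(\bar v\circ\iota)$ be the odd extension, where $\chi_0$ is a cutoff equal to $1$ near $\partial\K$. For a large $\la$ and a small fixed dyadic $c$, put
$$v'=\varphi(D_t/c\la)v,\qquad\tilde v=Ev'.$$
The function $v'$ satisfies the same hypotheses as $v$. We claim that
\begin{equation}\label{odd}
\|P_\mu\partial\tilde v\|_{L^2L^p}+\mu\|P_\mu\overline{v'}\|_{L^2L^p}\ls\mu^{1-\sigma},\qquad\mu\ge1 .
\end{equation}
To see this, split $v'=v^0+v^1$ with $v^0=\varphi(A/\mu)v'$. By \eqref{str}, each of $v^0$, $\partial v^0$, $\mu v^1$ and $\mu\nabla A^{-2}\partial_tv^1$ is $O(\mu^{1-\sigma})$ in $L^2L^p$. Both extensions are bounded on $L^p$ and on $W_0^{1,p}$, which handles everything except $\partial_tEv^1$. For that term, note that the transpose of $E$ maps $W^{1,p'}(\R^3)$ into $W_0^{1,p'}(\Omega)$. We may therefore integrate by parts once in $\partial_tv^1=-\Delta A^{-2}\partial_tv^1$.

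The main step is the following.

\begin{lemma}\label{key}
Let $V_\mu$ and $U_\la$ be half-waves of $P_\mu\tilde v$ and $u_\la^\circ$, where $\mu\ls\la\sim\la_3$. Then \eqref{hyp} holds with $H\ls\jb\mu^{C\e}a_\mu m_\la e_\la$.
\end{lemma}

We first show that it implies the proposition.

\begin{proof}[Proof of Proposition \ref{near}]
The function $\bar Q=\overline{Q(v,u)}$ is bounded in $L^1L^1$ and has bounded spatial support. By Bernstein's inequality, this disposes of the $D$ and $Z$ norms at frequencies $\la_3\ls1$. It also gives $\|P_\la(\bar Q_R-\bar Q)\|_D\ls\la^{5/2}|R-I|$. Since
$$\min(\la^{5/2}|R-I|,\,m_\la)\ls n_\la|R-I|^{1/6},$$
the angular norm will be bounded once the $\N_0$ seminorm is.

Write $Q(v,u)=\sum Q(v_{\le\la},u_\la)+\sum Q(v_\la,u_{\le\la/2})$. The two sums are alike, so we consider only $Q_\la=\overline{Q(v_{\le\la},u_\la)}$. By \eqref{str},
\begin{equation}\label{crude}
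\|Q_\la\|_{L^2}+\la^{-1}\|Q_\la\|_{H^1(\R\times\Omega)}\ls\la^{1-2\sigma+3\e},\qquad\|Q_\la\|_{L^1L^{p/2}}\ls\la^{2-2\sigma}.
\end{equation}
Since $\sigma_0<1/2$, extension by zero is bounded on $H^{\sigma_0}$. Hence $\sum\|Q_\la\|_{H^{\sigma_0}(\R^{1+3})}\ls1$. It remains to estimate the $\N_0$ seminorm at large frequencies $\la_3$.

The sum of the terms with $\la\ll\la_3$ has time frequency $\ll\la_3$. It therefore sees only $W^{>d}$, with $d\sim\la_3$. By the $H^{\sigma_0}$ bound, its pairing with $W$ is $O(\la_3^{-\sigma-2\gamma+\e}\|W\|_Y)$. By \eqref{crude} and \eqref{bump}, the pairing is also $O(\la_3^{1-2\sigma+3\e}\|W\|_{B_\theta})$. These bounds give \eqref{acc} with $\la=\la_3$.

Now let $\la\gtrsim\la_3$. By \eqref{tail} and \eqref{str}, replacing $\bar u_\la$ by $u_\la^\circ$ causes an error that is $O(\la^{1/2-2\sigma+\e})$ in $L^1L^{q'}$, and hence acceptable. In the terms $Q(\bar v_\mu,\bar u_\la)$ with $c\la<\mu\le\la$, we make this replacement in both factors and apply Corollary \ref{sum}(i).

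The remaining term equals $Q(Ev_{\le c\la},\bar u_\la)$, and we replace it by $Q(Ev_{\le c\la},u_\la^\circ)$. This function has time frequency $\sim\la$ and obeys the Lebesgue space bounds in \eqref{crude}. If $\la_3\ll\la$, it sees only $W^{>d}$ with $d\sim\la$, and \eqref{acc} follows as above.

If $\la_3\sim\la$, we further replace $Ev_{\le c\la}$ by $\tilde v$. The error is acceptable, because $\|\partial(v'-v_{\le c\la})\|_{L^2}\ls\la^{-\sigma-1/2}$. Only the pieces $P_\mu\tilde v$ with $\mu\ls\la$ then contribute. They satisfy $S(V_\mu)\ls a_\mu$, by \eqref{odd} when $\mu\ge1$ and by Bernstein's inequality when $\mu<1$. Lemma \ref{key} and Corollary \ref{sum}(ii) finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Write $U=U_\la$, and normalize $m_\la e_\la=[W]_d=1$. If $d\ls1$, then \eqref{hold} and \eqref{tail} suffice. If $d\gg\mu$, then $d\sim\la$, and $V_\mu$ has modulation $\ll d$. The form then vanishes by \eqref{van}. So we assume $1\ll d\ls\mu$, and set
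$$h=(\mu\alpha^2)^{-1}\sim d^{-1},\qquad\rho=(\mu\alpha)^{-1}=\alpha h,\qquad M=\mu^\e .$$
The sign $\lessapprox$ allows a factor $\mu^{C\e}$. We call a function negligible if it and all its derivatives are $O(\mu^{-N})$ in $L^2L^{p'}\cap L^\infty L^{p'}$ for every $N$. By Lemma \ref{nf}, we must show that
\begin{equation}\label{goal}
|\jb{\tilde v,\square G}|\lessapprox a_\mu .
\end{equation}

\emph{Step 1. Localization.}
For each cap, let $|x|_\ka=|x_\parallel|/h+|x_\perp|/\rho$. Let $\Sigma^L$ denote the $L$-neighborhood of a set $\Sigma$ in this metric. We use the following kernel bound at frequency $\la$.

\smallskip
$(*)$ If $L\gtrsim1+|t|/h$, then the kernel of $f\mapsto e^{\pm it|D|}f_\ka$ has $L^1$ norm $O(L^{-N})$ on the set where $|x+t\omega|_\ka\ge L$ for all $\omega\in C\ka$.
\smallskip

To prove it, rescale the sector to unit size. The gradient of the phase is then $\gtrsim(\la/\mu)L$ on this set, while its higher derivatives are $O((\la/\mu)|t|/h)$. Integration by parts gives $(*)$.

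Let $n$ be the outer normal of $\K$, let $\omega_\ka$ be the center of $\ka$, and let $C_0$ be a large constant. Put
$$\Gamma=\{y\in\partial\K:|n(y)\cdot\omega_\ka|\ge C_0\alpha\}\ \text{ if }\alpha\ge\mu^{-1/3},\qquad\Gamma=\partial\K\ \text{ otherwise}.$$
Partition $\R^3$ into four sets, which depend on $\ka$:
\begin{align*}
\Sigma_{\rm tr}&=\Gamma^{10M},&\Sigma_{\rm gl}&=(\partial\K)^{10M}\setminus\Sigma_{\rm tr},\\
\Sigma_{\rm in}&=\K\setminus(\partial\K)^{10M},&\Sigma_{\rm out}&=\Omega\setminus(\partial\K)^{10M}.
\end{align*}
Convolve their indicator functions with a Schwartz function of integral one, scaled so that its Fourier transform is supported in $|\xi_\parallel|\le c/h$, $|\xi_\perp|\le c/\rho$. Multiplying $G_\ka$ by the results gives four pieces $G^\bullet_\ka$. Put $G^\bullet=\sum_\ka G_\ka^\bullet$.

Each $G_\ka^\bullet$ still has frequency $\sim\mu$, directions in $C\ka$ and modulation $\ls d$. It is negligible outside $\Sigma_\bullet^M$. The bound \eqref{GB} persists, and by \eqref{ker},
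\begin{equation}\label{loc}
\Bigl\|\sum_\ka\|G_\ka^\bullet\|_{p'}\Bigr\|_{L^2_t}\ls\rho\,T_\bullet+\mu^{-N},\qquad
T_\bullet^2=\sum_\ka\|U_\ka^{<d}\|^2_{L^2(\R\times\Sigma_\bullet^{2M})}.
\end{equation}

\emph{Step 2. The time spent in each region.} We claim that
\begin{equation}\label{time}
T_{\rm out}\ls1,\qquad T_{\rm in}\ls\mu^{-N},\qquad T_{\rm gl}\lessapprox\mu^{-1/6},\qquad T_{\rm tr}\lessapprox h^{1/2}.
\end{equation}
The first bound is contained in \eqref{tail}.

The cutoff $U\mapsto U^{<d}$ averages along the free flow, with a Schwartz weight on the time scale $h$. By $(*)$, up to $O(\mu^{-N})$ the restriction of $U_\ka^{<d}$ to $\Sigma_\bullet^{2M}$ depends only on the restriction of $\partial\bar u_\la$ to $\Sigma_\bullet^{3M}$. This gives the second bound.

The set $\Sigma_{\rm gl}$ is empty unless $\alpha\ge\mu^{-1/3}$, and in that case
\begin{equation}\label{gl}
h^2\le\rho\le\mu^{-2/3},\qquad\mu\rho\ls d .
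\end{equation}
A point of $\Sigma_{\rm gl}^{3M}$ is within distance $O(M)$ of a boundary point where $|n\cdot\omega_\ka|<C_0\alpha$. By Taylor's formula, $|r|\ls M\rho+M^2h^2\ls M^2\rho$ there. So we may replace $\partial\bar u_\la$ by its restriction to $r\ls M^2\mu^{-2/3}$, a set that does not depend on $\ka$. Orthogonality and \eqref{layer} then give the third bound.

For the fourth, divide $\Gamma$ into the parts where $n\cdot\omega_\ka\ge C_0\alpha$, where $n\cdot\omega_\ka\le-C_0\alpha$, and the rest. We claim that a difference $x=y'-y$ of two points in the same part satisfies
\begin{equation}\label{cone}
|x_\perp|\ge C_0\alpha|x_\parallel|-C\rho .
\end{equation}
For the first two parts this follows from the convexity inequalities $x\cdot n(y)\le0\le x\cdot n(y')$. The third part occurs only when $\alpha<\mu^{-1/3}$, so that $\alpha^2<\rho$. There strict convexity gives
$$|x|^2\ls(n(y')-n(y))\cdot x\ls\alpha|x|+|x||x_\perp|.$$
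Hence $|x|\ls\alpha+|x_\perp|$, which implies \eqref{cone}.

Let $\Sigma$ be the $12M$-neighborhood of one part, and let $|t|\ge CMh$. If $C_0$ is large, \eqref{cone} shows that $\Sigma-\Sigma$ is at distance $\gtrsim|t|/h$ from all the points $-t\omega$, $\omega\in C\ka$. By $(*)$, the propagator for the sector, cut off to $\Sigma$ on both sides, has norm $O((|t|/h)^{-2})$. The $TT^*$ argument now yields
$$\|e^{\pm it|D|}f_\ka\|_{L^2(\R\times\Sigma)}\ls(Mh)^{1/2}\|f_\ka\|_2 .$$
It follows that a wave of modulation $\ls d'$ in this sector has $L^2(\R\times\Sigma)$ norm at most $C(Mhd')^{1/2}$ times its $L^2$ norm. We apply this to the dyadic pieces of $U_\ka^{<d}$, with $1\le d'\ls d$, and square sum in $\ka$. Since $\|U\|_Y+\|U\|_{L^2}\ls1$, this proves \eqref{time}.

\emph{Step 3. The transversal, interior and exterior pieces.}
By \eqref{odd}, \eqref{loc} and \eqref{time},
$$|\jb{\tilde v,\square(G^{\rm tr}+G^{\rm in})}|\lessapprox\mu^{-\sigma}\cdot\mu d\cdot\rho h^{1/2}\sim\mu^{1/2-\sigma}\le a_\mu .$$

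The function $G^{\rm out}$ is negligible within distance $1/\mu$ of $\K$. The distribution $\square\tilde v-\overline{\square v'}$ is bounded in $H^{-1}$ and supported in $\R\times\K$. So the exterior piece reduces to the case $\bullet={\rm out}$ of
\begin{equation}\label{force}
|\jb{\chi_3F+F',G^\bullet}|\lessapprox a_\mu ,
\end{equation}
where $F,F'$ now denote the forcing terms of $v'$.

We prove \eqref{force} for each piece. By \eqref{loc} and Bernstein's inequality, $\|G^\bullet\|_{L^2}\ls\mu^{1/2}$. Thus $F'$ contributes $O(\mu^{1/2-\sigma})$. Up to a negligible error, we may truncate $\chi_3$ to frequencies $\le M$. As $M\ll\mu\alpha$, multiplication by the truncated function preserves the sectors, and it raises modulations by $O(M)$. The product with $G^\bullet$ thus has $B_\alpha$ norm $O(M)$. The definition of $\|F\|_Z$ now gives \eqref{force}.

\emph{Step 4. The glancing piece.}
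Here \eqref{gl} holds. Since $M^2\rho\ll\mu^{-1/2}$, the function $\phi=\varphi(\mu^{1/2}r)G^{\rm gl}$ differs negligibly from $G^{\rm gl}$. Let $\phi^\iota=J\cdot(\phi\circ\iota)$. Both $v'$ and $\phi-\phi^\iota$ vanish on $\partial\K$, so Green's formula gives
\begin{equation}\label{green}
\jb{\tilde v,\square\phi}=\jb{\chi_3F+F',\phi-\phi^\iota}+\jb{\overline{v'},\mathcal C\phi},\qquad\mathcal C\phi=\square\phi^\iota-(\square\phi)^\iota .
\end{equation}
The differential of $\iota$ is orthogonal on $\partial\K$. Hence
$$\mathcal C\phi=\sum_{|\beta|\le2}(c_\beta\nabla^\beta\phi)\circ\iota,$$
where the $c_\beta$ are smooth, and $c_\beta=O(r)$ when $|\beta|=2$. Where $\phi$ is not negligible we have $|r|\lessapprox\rho$. So $\mathcal C$ costs a factor $\lessapprox\mu^2\rho$.

We need to know that $\phi^\iota$ and $\mathcal C\phi$ retain the sector structure. Use a partition of unity by balls of radius $\sim\mu^{-1/2}$, centered at points $y\in\partial\K$. On such a ball, $\iota$ differs from the reflection in the tangent plane at $y$ by $O(|x-y|^2)$. For $|\xi|\sim\mu$, the function $e^{i\xi\cdot\iota(x)}$ is therefore the reflected plane wave times an amplitude that is smooth on the scale $\mu^{-1/2}$. Since $\mu\alpha\ge\mu^{2/3}$, the contribution of one cap and one ball has its Fourier transform in a single sector of aperture $O(\alpha)$ and frequency $\sim\mu$, up to a negligible error. Adding $L^{p'}$ norms over the $O(\mu)$ balls costs a factor $O(\mu^\e)$.

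In particular, $\mathcal C\phi$ has frequency $\sim\mu$ up to a negligible error. By \eqref{odd}, \eqref{loc}, \eqref{time} and \eqref{gl},
$$|\jb{\overline{v'},\mathcal C\phi}|\lessapprox\mu^{-\sigma}\cdot\mu^2\rho\cdot\rho\mu^{-1/6}\le\mu^{1/2-\sigma}.$$
Moreover, $\mu^2\rho\ls\mu d$ by \eqref{gl}. It follows from \eqref{GB} that each of $\phi^\iota$, $\mu^{-1}\partial_t\phi^\iota$ and $(\mu d)^{-1}\square\phi^\iota$ satisfies $\sup_t\sum_\ka\|P_\ka\,\cdot\,\|_{p'}\lessapprox\rho$ at frequencies $\sim\mu$. Write $\phi^\iota$ as the sum of the two waves $\frac12(1\pm(i|D|)^{-1}\partial_t)\phi^\iota$. Their images under $\LL$ are $\pm(2i|D|)^{-1}\square\phi^\iota$, so their $B_\alpha$ norms are $\lessapprox1$. Also $\chi_3=1$ on the support of $\phi^\iota$, and $\|\phi^\iota\|_{L^2}\ls\mu^{1/2}$. Hence \eqref{force} holds for $\phi^\iota$ as well as for $\phi$. By \eqref{green}, this completes the proof of \eqref{goal}.
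\end{proof}

\section{End of Proof of Theorem \ref{est}: Waves Far from the Obstacle}

We first consider solutions in Minkowski space of
\begin{equation}\label{flat}
\square z=F+F',\qquad\|(z,\partial_tz)(0)\|_{s,\delta}+\|F\|_\N+\|F'\|_{L^2H^\sigma}\ls1,
\end{equation}
where $F'$ is supported in $|x|\le7$.

\begin{proposition}\label{far}
If $z$ and $z'$ are as in \eqref{flat}, then $\|Q(z,z')\|_\N\ls1$.
\end{proposition}

We need linear estimates, which involve the flux through hyperplanes. Let
$$\|U\|_T=\|U\|_{\mathbf V^2}+\sup\Bigl(\sum_\ka\sup_{a\in\R}\|U_\ka^{<d}\|^2_{L^2(x_\parallel=a)}\Bigr)^{1/2}.$$
The outer supremum is over $d\le\infty$ and over normalized families of sector multipliers of aperture at most $1/10$. For a ball $B$ of fixed radius, Bernstein's inequality in $x_\perp$ gives
\begin{equation}\label{le}
\|U_\la\|_{L^2(\R\times B)}\ls\min(1,\la)\|U_\la\|_T .
\end{equation}

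\begin{lemma}\label{lin}
If $z$ satisfies \eqref{flat}, then the half-waves $U_\la$ of $P_\la z$ satisfy \eqref{fam}, and
\begin{gather}
\|U_\la\|_T\ls m_\la e_\la,\qquad\|(U_\la)_R-U_\la\|_T\ls n_\la|R-I|^{\delta/2},\label{l1}\\
\|\Theta^{3\e}U_\la\|_{\mathbf V^2}\ls m_\la\jb\la^\gamma .\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
First let $F'=0$. By Plancherel's theorem, the flux bound holds for free waves, and hence on $\mathbf U^2$. The data belong to $\dot H^{-\e}$ by Hardy's inequality. Interpolating between the exponents $0$ and $1$ gives
$$\|P_\la(f_R-f)\|_2\ls(\la|R-I|)^\delta\||x|^\delta f\|_2 .$$
For $\la\ge1$, we take the geometric mean of this and the $H^\sigma$ bound. Thus \eqref{duh} gives \eqref{l1}, even with $\mathbf U^2$ norms.

A smooth projection onto spherical harmonics of degree $\sim\ell\ge1$ is an average of the differences $U_R-U$, against an integrable kernel concentrated at $|R-I|\ls1/\ell$. So this component of $U_\la$ has norm $O(\min(m_\la,n_\la\ell^{-\delta/2}))$. Since $\e\ll\gamma\delta$, summation gives \eqref{l2}, again in $\mathbf U^2$. Theorem \ref{ang} transfers to $\mathbf U^2$ and gives the bound for $S^*$.

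Now suppose that only $F'$ is present. For $\la\ge1$, we convolve $F'$ with a compactly supported kernel of mean zero at scale $1/\la$, and modify $P_\la$ to compensate. We may then assume $\|F'\|_{L^2}\ls m_\la e_\la$. Treating $t>0$ and $t<0$ separately, we may also assume that $z$ is the retarded solution.

The dual of \eqref{le} for free waves, applied on each interval of a partition, gives $\|U_\la\|_{\mathbf V^2}\ls\min(1,\la)\|F'\|_{L^2}$. For the flux, fix $(\tau,\xi_\perp)$. As a function of $\xi_\parallel$, the symbol $(\tau\mp|\xi|-i0)^{-1}$ has at most a simple pole in the sector, with bounded residue. After multiplication by the sector and modulation cutoffs, its inverse Fourier transform in $\xi_\parallel$ is bounded. So the flux is dominated by
$$\Bigl(\sum_\ka\|\jb{x_\parallel}(P_\la F')_\ka\|_{L^2}^2\Bigr)^{1/2}\ls\min(1,\la^{1/2})\|F'\|_{L^2}.$$
Since $\|F'_R-F'\|_{L^2}\ls|R-I|^\sigma$, we obtain \eqref{l1}, and then \eqref{l2} as before.

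Finally, $U_\la^{<d}(t)$ is the integral in $t'$ of $e^{\pm i(t-t')|D|}P_\la F'(t')$ against a bounded function of $t-t'$. Apply the Schwarz inequality in $t'$ with the weight $\jb{|t-t'|-|x|}$. The bound for $S^*$ then reduces to
$$\|\jb{|t|-|x|}e^{it|D|}P_\la f\|_{L^2L^p}\ls\la\|f\|_2$$
for $f$ supported in a fixed ball. If $\la\ge1$, then on the set where $|t|\le\la^2$ and $||t|-|x||\le C$ this follows from the $L^qL^p$ Strichartz estimate and H\"older's inequality in $t$. In all other cases it follows from the kernel bound $\la^3\jb{\la t}^{-1}\jb{\la(|t|-|x|)}^{-N}$ and the Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{far}]
Let $V_\mu$ and $U_\la$ be half-waves of $P_\mu z$ and $P_\la z'$. By symmetry we may take $\mu\le\la$. We check \eqref{hyp} for $\mu\ll\la$, using Lemma \ref{nf}. By \eqref{GB},
$$|\jb{F,G}|\ls a_\mu\alpha^{-\e}\|U_\la\|_Y[W]_d.$$
For $F'$ we use
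$$\mu\alpha|G|\le\Bigl(\sum_\ka|k_\ka|*|U_\ka^{<d}|^2\Bigr)^{1/2}\Bigl(\sum_\ka|k_\ka|*|W_\ka^{<d}|^2\Bigr)^{1/2}.$$
By \eqref{ker}, the second factor is $O((\mu^3\alpha^2)^{1/q}[W]_d)$ pointwise. Also by \eqref{ker}, the function $1_B*\int|k_\ka|\,dt$ has norm $O(\min(1,\mu\alpha)^2)$ in $L^1_{x_\parallel}L^\infty_{x_\perp}$. So the first factor is $O(\min(1,\mu\alpha)\|U_\la\|_T)$ in $L^2(\R\times B)$. (If $\alpha\sim1$, we first divide $U_\ka$ into smaller sectors.) Treating $F'$ as in the last proof, we get
$$|\jb{F',G}|\ls\jb\mu^{-\sigma}\mu^{1/2}(\mu^3\alpha^2)^{-\e}\min(1,\mu\alpha)\|U_\la\|_T[W]_d .$$
Thus \eqref{hyp} holds with
\begin{equation}\label{Hfar}
H\ls a_\mu\|U_\la\|_T .
\end{equation}
Corollary \ref{sum} now bounds the $\N_0$ seminorm.

Next consider the part of $Q(z,z')$ with time frequency $\sim\tau\ge1$. The terms with $\la\gtrsim\tau$ contribute $O(\tau^{-\sigma+1/2-7\gamma})$ to its $L^2$ norm if we use only \eqref{fam}. The proof of Lemma \ref{lin} gives the sharper bound $S(V_\mu)\ls\mu^{1/2-\sigma+\gamma}$ for $\mu\ge1$, and with it they contribute $O(\tau^{1-2\sigma+2\gamma})$. If $\la\ll\tau$, one factor has modulation $\gtrsim\tau$, and Bernstein's inequality gives the bound $\tau^{-1/2}\mu^{3/2}m_\mu m_\la$. The total is $O(\tau^{2\gamma-\min(1/2,\,2\sigma-1)})$, which is $O(\tau^{-\sigma_0-\gamma})$. In the same way $\|Q(z,z')\|_{L^2}\ls1$. Hence $\|\jb{D_t}^{\sigma_0}Q(z,z')\|_{L^2}\ls1$.

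It remains to bound the angular norm. Rotations preserve the span of the null forms, so
$$Q(z,z')_R-Q(z,z')=Q(z,z'_R-z')+Q(z_R-z,z'_R)+|R-I|\,Q'(z_R,z_R'),$$
where $Q'$ is a bounded combination of null forms. The last term is covered by the $\N_0$ bound. The first two are alike, and we consider the first.

Let $\tilde U_\la=|R-I|^{-\delta/2}((U_\la)_R-U_\la)$, so that $\|\tilde U_\la\|_T\ls n_\la$, and let $\|W\|_{\mathbf V^2}=1$. By \eqref{Hfar} and \eqref{tY}, the terms $\Lambda(V_\mu,\tilde U_\la,W)$ with $\mu\ll\la$ add up to $O(n_{\la_3})$. By Lemma \ref{L4} and \eqref{l2}, the others add up to at most a constant times
$$\la_3^{1/2}m_{\la_3}\jb{\la_3}^\gamma\sum_{\la\ls\la_3}n_\la+\la_3^{1/2}\sum_{\la\gtrsim\la_3}m_\la\jb\la^\gamma\ls n_{\la_3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
We separate the near and far parts of $u$ by cutoffs, as in \cite{SS3}. Cutoffs $\chi$ are always taken to be constant near $\K$.

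We use the following remark, with or without the obstacle. Suppose that $y$ satisfies the Dirichlet condition, that $\square y$ is the restriction of an element of $X^{\sigma,b'-1}$, and that $\chi y\in L^2H^s$ for every $\chi$. Then $\chi y\in X_D^{s,b}$, with a corresponding bound. Indeed, $\square(\chi y)\in L^2$ and $s<2$, so $\chi y\in X_D^{s,0}$ for every $\chi$. Hence $[\square,\chi]y\in H^\sigma(\R^{1+3})$. Proposition \ref{ext}(i) then gives $\square(\chi y)\in X_D^{\sigma,b-1}$, which proves the remark.

Let $z_1$ solve $\square z_1=\bar F$ in Minkowski space, with data $(1-\chi_1)(f,g)$. By Lemma \ref{lin} and \eqref{le}, the remark applies to $z_1$. The function $u'=u-(1-\chi_1)z_1$ solves a Dirichlet-wave equation with forcing term
$$F''=\chi_1F+[\square,\chi_1]z_1\in X_D^{\sigma,b-1}.$$
Both $F''$ and the data of $u'$ are supported in $|x|\le3$.

Let $\mathcal P$ be convolution in time with $1_{t>0}\,\varphi(2t)A^{-1}\sin tA$. The symbol of $\square\mathcal P-I$ is $O(\jb{|\tau|-A}^{-N})$, and the symbol of $\mathcal P$ is $O(\jb{|\tau|+A}^{-1}\jb{|\tau|-A}^{-1})$. So $\mathcal PF''\in X_D^{s,b}$. The function $u'-\mathcal PF''$ has data in $H_D^s\times H_D^\sigma$ and forcing term in $L^2H_D^\sigma$. By finite propagation speed, these are supported in $|x|\le4$. Theorem \ref{LMP} and Duhamel's formula give $\chi u'\in L^2H^s$.

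Put $z=z_1+(1-\chi_2)u'$. It satisfies \eqref{flat} with $F'=-[\square,\chi_2]u'$, and $z=u$ for $|x|\ge5$. By the remark, $\chi_3u\in X_D^{s,b}$ and $\chi_3z\in X^{s,b}$. So $\chi_3u$ satisfies the hypotheses of Proposition \ref{near}, and $\chi_3z$ satisfies them with the empty obstacle. If $z'$ is associated with $v$ in the same way, then
$$\overline{Q(u,v)}=Q(z,z')-Q(\chi_3z,\chi_3z')+\overline{Q(\chi_3u,\chi_3v)}.$$
Propositions \ref{far} and \ref{near} give \eqref{mainest}.

By Lemma \ref{lin}, $\partial z$ is bounded and continuous in $H^\sigma$, and it approaches gradients of free waves as $t\to\pm\infty$. On $\Omega$ we have $u-z=\chi_3u-\chi_3z$. Since $b>1/2$, the Cauchy data of this difference are continuous in $H^s\times H^\sigma$ and tend to zero as $|t|\to\infty$. This proves the remaining assertions.
\end{proof}

\section{Global Existence of $H^s$ Solutions: Proof of Theorem \ref{main}}

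Let $\e_0=\|(f,g)\|_{s,\delta}$. Given $F\in\N$ that vanishes on $\R\times\K$, let $u$ solve the Dirichlet-wave equation $\square u=F$ with data $(f,g)$. Put $\mathcal TF=\overline{Q(u,u)}$. By Theorem \ref{est} and bilinearity,
\begin{align*}
\|\mathcal TF\|_\N&\le C(\e_0+\|F\|_\N)^2,\\
\|\mathcal TF_1-\mathcal TF_2\|_\N&\le C(\e_0+\|F_1\|_\N+\|F_2\|_\N)\|F_1-F_2\|_\N .
\end{align*}
If $c_0$ is small and $\e_0\le c_0$, then $\mathcal T$ is a contraction of the ball of radius $c_0$. Its iterates $\mathcal T^n0$ are the forcing terms of the Picard iterates, and its fixed point has norm $O(\e_0^2)$. The same estimate shows that the fixed point is a Lipschitz function of the data. Since $\N\subset L^2$, the remaining claims follow from the last part of Theorem \ref{est}.\qed

\section{Necessity of the Hypotheses: Proof of Theorem \ref{sharp}}

For (a), note that $u$ solves $\square u=Q_0(u,u)$ exactly when $w=1-e^{-u}$ is a free wave. Take $x_0$ far from $\K$. A sphere has zero $H^{1/2}$ capacity. So there are smooth $g$, supported in $|x-x_0|<2$ and arbitrarily small in $H^{1/2}$, that equal $1$ on $|x-x_0|=1$. With $f=0$, Kirchhoff's formula gives $w(1,x_0)=1$. Hence $u$ becomes infinite by time $1$.

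Parts (b) and (c) rest on a test along rays. For a ray $x(t)$ of unit speed, put
$$I(v)=\int_0^T(\dot x_1\partial_2v-\dot x_2\partial_1v)(t,x(t))\,dt .$$

\begin{lemma}\label{ray}
Suppose that the solutions of \eqref{tri} for which $u^3$ has zero data satisfy
\begin{equation}\label{bil}
\sup_{0\le t\le T}\|\partial_tu^3(t)\|_{H^{s-1}}\le B\prod_{j=1,2}\|(u^j,\partial_tu^j)(0)\|_{s,\delta}.
\end{equation}
Let $x(t)$ be a ray with finitely many reflections, all transversal. Let $v$ be an $H^2$ solution of the homogeneous Dirichlet-wave equation that is smooth near the ray. Then
$|I(v)|\le CB\|(v,\partial_tv)(0)\|_{s,\delta}$, where $C$ does not depend on the ray or on $T$.
\end{lemma}

\begin{proof}
By continuity, we may assume that the ray begins and ends in $\Omega$. By bilinearity, we may use complex solutions. Take $u^1=v$. Let $u^2=y$ be a solution of unit energy given by a Gaussian beam of frequency $\la\to\infty$ along the ray, as constructed in \cite{R}. Its energy concentrates at $x(t)$, and $\|y(t)\|_2\to0$. Away from the reflection times, $\nabla y=-\dot x\,\partial_ty+o(1)$ in $L^2$. Hence
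$$Q_{12}(v,y)=j(t)\,\partial_ty+o(1)\quad\text{in }L^1([0,T];L^2),$$
where $j$ is the integrand of $I(v)$.

Let $\psi$ be smooth, with $\psi(0)=0$ and $\|2\psi'-j\|_{L^1}\le\eta$. Then $\square(\psi y)=2\psi'\partial_ty+o(1)$. The energy inequality for $u^3-\psi y$ gives
$$\partial_tu^3(T)=\tfrac12I(v)\,\partial_ty(T)+O(\eta)+o(1)\quad\text{in }L^2 .$$
At $t=0$ and $t=T$ the beam is concentrated at frequencies $|\xi|=\la(1+o(1))$. So, for large $\la$, its data have norm at most $C\la^{s-1}$, and $\|\partial_ty(T)\|_{H^{1-s}}\le C\la^{1-s}$. Also $\|\partial_ty(T)\|_2\sim1$. Take the inner product of the last display with $\partial_ty(T)$ and use \eqref{bil}. Then let $\la\to\infty$ and $\eta\to0$.
\end{proof}

If (b) or (c) failed, homogeneity would give \eqref{bil}. In case (b) it would hold uniformly in $T$, and in case (c) for $T\le1$.

\begin{proof}[Proof of (b)]
In Minkowski space, take $x(t)=(t,0,0)$ and $v=e^{-it|D|}f$, with $\hat f\in C_0^\infty(\{1<|\xi|<2\})$. Then $I(v)$ is a constant times
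$$\int\hat f(\xi)\,\xi_2\,\frac{e^{iT(\xi_1-|\xi|)}-1}{\xi_1-|\xi|}\,d\xi .$$
Each dyadic angle from the $\xi_1$-axis between $T^{-1/2}$ and $1$ contributes a fixed amount to the square of the norm of this functional. The norm is therefore $\gtrsim(\log T)^{1/2}$. Now cut off the data outside a large ball, and translate the data and the ray so far from $\K$ that the obstacle is not reached before time $T$. Translation does not change the norm $\|\cdot\|_{s,0}$. For large $T$ this contradicts Lemma \ref{ray}.
\end{proof}

\begin{proof}[Proof of (c)]
Choose a star-shaped $\K$ such that, near $(1,0,0)$, the domain $\Omega$ coincides with the cylinder $x_1^2+x_2^2<1$. Such an obstacle is obtained by a $C^1$-small deformation of a flat face of a convex body. Use cylindrical coordinates $(\varrho,\vartheta,x_3)$, and let $j_n$ be the first positive zero of the Bessel function $J_n$. The functions
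$$v_{n,\eta}=n^{1/3}J_n(j_n\varrho)\,e^{i(n\vartheta+\eta x_3-\tau t)},\qquad\tau=(j_n^2+\eta^2)^{1/2},$$
are Dirichlet waves in the cylinder.

We use the standard asymptotics of Bessel functions \cite{O}. For a constant $E_0>0$, we have $j_n=n+E_0n^{1/3}+O(n^{-1/3})$ and $|J_n'(j_n)|\sim n^{-2/3}$. Moreover, locally in $C^1$,
$$n^{1/3}J_n\bigl(j_n(1-n^{-2/3}X)\bigr)\to\mathcal A(X)=2^{1/3}\operatorname{Ai}\bigl(2^{1/3}(X-E_0)\bigr).$$
Here $\mathcal A(0)=0$ and $\mathcal A'(0)\ne0$. The entire function
$$c(a)=\int_{-a}^a(\mathcal A'+iy\mathcal A)\bigl(\tfrac12(a^2-y^2)\bigr)\,e^{iy(a^2-y^2)/3}\,dy$$
equals $2a\mathcal A'(0)+O(a^2)$ near $0$. We can therefore fix $a>(6E_0)^{1/2}$ with $c(a)\ne0$.

Let $\mu$ be large, and put $\beta=a\mu^{-1/3}$. Consider the ray whose first chord is $(\cos\beta,t,0)$, $|t|\le\sin\beta$. We follow it through $\sim\mu^{1/3}$ chords, for a small fixed total time, and take the start of the first chord as the initial time. Let $c_1$ be a small constant. We use the modes with
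$$\mu\le n\le(1+c_1)\mu,\qquad\eta>0,\qquad|\tau-n\beta/\sin\beta|\le c_1 .$$
Put $a_n=\beta n^{1/3}$. Then $\tau=n+\frac16a_n^2n^{1/3}+O(1)$. Since $a^2>6E_0$, we have $\eta\sim\mu^{2/3}$, and $\eta$ ranges over an interval of length $\sim\mu^{1/3}$. So this set of modes has measure $\sim\mu^{4/3}$.

On the first chord, put $t=n^{-1/3}y$. Then, up to $o(1)$,
$$n^{2/3}(1-\varrho)=\tfrac12(a_n^2-y^2),\qquad n\vartheta-\tau t=\tfrac13y(a_n^2-y^2).$$
The integrand of $I$ on this chord is $-\partial_1v=-\cos\vartheta\,\partial_\varrho v+\varrho^{-1}\sin\vartheta\,\partial_\vartheta v$. So the chord contributes $n^{1/3}(c(a_n)+o(1))$. By rotational symmetry, passing to the next chord multiplies the contribution by
$$e^{2i(n\beta-\tau\sin\beta)}=e^{iO(c_1\beta)}.$$
If $c_1$ is small, the contributions add without cancellation, and $|I(v_{n,\eta})|\gtrsim\mu^{2/3}$.

Let $v$ be the superposition of these modes, with unimodular coefficients chosen to align the numbers $I(v_{n,\eta})$. Then $|I(v)|\gtrsim\mu^2$. On the other hand,
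$$\int_0^1n^{2/3}J_n(j_n\varrho)^2\varrho\,d\varrho=\tfrac12n^{2/3}J_n'(j_n)^2\sim\mu^{-2/3}.$$
Plancherel's theorem gives $\|v(t)\|_2\sim\mu^{1/3}$. Multiply the data of $v$ by a fixed cutoff near $(1,0,0)$. This produces $H^2\times H^1$ data on $\Omega$, with norm $\|\cdot\|_{s,\delta}\ls\mu^{s+1/3}$. By finite propagation speed, the solution is unchanged near the ray. Lemma \ref{ray} then gives $\mu^2\ls\mu^{s+1/3}$, which is false for $s<5/3$.
\end{proof}

\end{document}
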